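\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Do Carmo's problem in $\R^6$]{A short solution of do Carmo's problem in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Hong and Li that a complete
noncompact hypersurface of $\R^6$ with constant mean curvature and finite index
is minimal. The proof combines one divergence identity with the resolvent of the
Laplacian. It uses no $\mu$-bubbles, no curvature estimate and no form of the
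stable Bernstein theorem. It also covers the lower dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein's problem on entire minimal graphs has a counterpart for constant mean
curvature (CMC): by a theorem of S.~S. Chern \cite{Chern}, an entire CMC graph is
minimal. Both questions remain meaningful when graphs are replaced by stable
hypersurfaces. For minimal hypersurfaces this is the \textit{stable Bernstein
problem}, which was solved in $\R^4$ by O. Chodosh and C. Li \cite{CL}, in $\R^5$
by Chodosh, Li, P. Minter and D. Stryker \cite{CLMS}, in $\R^6$ by L. Mazet
\cite{Mazet}, and in $\R^7$ by H. Hong, H. Li and G. Wang \cite{HLW}.

Let $M^n\to\R^{n+1}$ be a connected immersed hypersurface with second fundamental
form $A$ and constant mean curvature $H=\tr A$. When $H\neq0$ it is automatically
two-sided. We call an open set $U\subset M$ \textit{stable} if
\begin{equation}\label{stability}
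\int_U|A|^2\varphi^2\leq\int_U|\nabla\varphi|^2
\end{equation}
for all $\varphi\in C_0^\infty(U)$, and hence for all Lipschitz $\varphi$ with
compact support in $U$. The \textit{index} of $M$ is the supremum of the
dimensions of the subspaces of $C_0^\infty(M)$ on which
$\int_M(|\nabla\varphi|^2-|A|^2\varphi^2)$ is negative definite. Imposing the
volume constraint $\int_M\varphi=0$ changes the index by at most one.

M. do Carmo \cite{doCarmo} asked whether a complete noncompact CMC hypersurface
that is stable, or only of finite index, has to be minimal. For $n=2$ this goes
back to A. da Silveira \cite{daSilveira} and to F. L\'opez and A. Ros \cite{LR}.
For $n=3,4$ it was proved with Bonnet--Myers arguments by X. Cheng \cite{Cheng}
and by M. Elbert, B. Nelli and H. Rosenberg \cite{ENR}. The case $n=5$ is due to
J. Chen, H. Hong and H. Li \cite{CHL}, and our purpose is to give an elementary
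proof of their result.

\begin{theorem}\label{main}
Let $M^5\to\R^6$ be a complete noncompact immersed hypersurface with constant
mean curvature $H$ and finite index. Then $H=0$.
\end{theorem}

The proof in \cite{CHL} uses a Sobolev inequality, the finiteness of the number
of ends, warped $\mu$-bubbles, a spectral volume comparison theorem, and a bound
on $|A|$ that comes from Mazet's theorem. I. Miranda \cite{Miranda} extended the
result to certain product spaces, and G. Niu \cite{Niu} treated properly embedded
hypersurfaces in every dimension. The work closest to ours is that of Z. Wang
\cite{Wang}, which covers $n\leq6$ and all space forms. Wang first bounds $|A|$ by
a blow-up argument and the stable Bernstein theorem. This bound yields the decay
of the Green function and, through the Cheng--Yau estimate, a bound for its
logarithmic gradient. A combination of eight integral identities then gives the
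conclusion.

Our proof has two steps. Suppose that $H\neq0$. We first show that on a stable
region every positive solution of $\Delta u=\varepsilon u$, with $\varepsilon$
small, satisfies
\[
\int\eta^4\bigl(1+|\nabla\log u|^4\bigr)u\leq C\int|\nabla\eta|^4u
\]
for all cutoff functions $\eta$. We then apply this to
$u=\varepsilon(\varepsilon-\Delta)^{-1}\rho$, where $\rho$ is a bump function.
Unlike the Green function, this $u$ is integrable on every manifold, so the
cutoff error at infinity disappears without any information on the geometry.
This is why no curvature bound is needed. Letting $\varepsilon\to0$, we find that
$M$ has finite volume, which is impossible.

Several ingredients come from earlier work. The final contradiction with infinite
volume is the one used in \cite{CHL}. Testing stability with the gradient of a
harmonic function is an idea of R. Schoen and S.-T. Yau \cite{SY}. Weighted
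Bochner and Codazzi identities for the Green function are used in
\cite{HLW,Wang}; see also \cite{CCMMR}. In particular, for $\varepsilon=0$ our
tensor $T$ is a multiple of the shifted Hessian of \cite{Wang}, a relative of the
trace-free Hessian in T. Colding's monotonicity formulas \cite{Colding}. What we
add is the local estimate above, for which the Bochner formula and one Codazzi
identity suffice, and its application to the resolvent.

Section \ref{section2} contains the local estimate. In Section \ref{section3} we
prove Theorem \ref{main} and comment on lower dimensions and on
$\delta$-stability. The Appendix recalls why $M$ has infinite volume.

\section{Stability implies a weighted gradient estimate}\label{section2}

In this section $U^5\to\R^6$ is a CMC hypersurface, not necessarily complete,
with $H\neq0$. After a dilation and a choice of normal we have $H=5$. We identify
symmetric $2$-tensors with endomorphisms and let $\Phi=A-g$ be the trace-free
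part of $A$. The Gauss and Codazzi equations give
\begin{equation}\label{gauss}
|A|^2=5+|\Phi|^2,\qquad \Ric=5A-A^2=4g+3\Phi-\Phi^2,\qquad \dv\Phi=0.
\end{equation}
Every eigenvalue $\lambda$ of a trace-free symmetric tensor $S$ is minus the sum
of the other four, so $\lambda^2\leq4(|S|^2-\lambda^2)$. Hence, for all vectors $v$,
\begin{equation}\label{tracefree}
|Sv|^2\leq\tfrac45|S|^2|v|^2.
\end{equation}

Let $u>0$ solve $\Delta u=\varepsilon u$ on $U$, where $0\leq\varepsilon\leq1$ is
a constant. Put
\[
X=\nabla\log u,\qquad s=|X|,\qquad Z=\tfrac12\nabla s^2=\nabla_XX .
\]
Then $\dv X=\varepsilon-s^2$, so the formula
\begin{equation}\label{defT}
\nabla X=T+\tfrac14\bigl(X\otimes X-s^2g\bigr)+\tfrac{\varepsilon}{5}g
\end{equation}
defines a trace-free symmetric tensor $T$. Applying \eqref{defT} to $X$ gives
\begin{equation}\label{Z}
Z=TX+\tfrac{\varepsilon}{5}X.
\end{equation}
For a vector field $V$ we write $\dv_uV=u^{-1}\dv(uV)=\dv V+\langle X,V\rangle$.

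\begin{lemma}\label{identity}
The vector field $Y=Z+\frac14s^2X-\frac{12}{5}\Phi X$ satisfies
\[
\dv_uY=|T|^2+\tfrac14s^4+\bigl(4-\tfrac{\varepsilon}{4}\bigr)s^2
+\tfrac{\varepsilon^2}{5}-|\Phi X|^2-\tfrac{12}{5}\langle\Phi,T\rangle .
\]
\end{lemma}

\begin{proof}
Since $\nabla\dv X=-2Z$, the Bochner formula and the product rule give
\[
\dv_uZ=|\nabla X|^2+\Ric(X,X)-\langle Z,X\rangle,\qquad
\dv_u(s^2X)=2\langle Z,X\rangle+\varepsilon s^2.
\]
By \eqref{defT} and \eqref{Z},
\[
|\nabla X|^2=|T|^2+\tfrac12T(X,X)+\tfrac14s^4-\tfrac{2\varepsilon}{5}s^2
+\tfrac{\varepsilon^2}{5},\qquad
\langle Z,X\rangle=T(X,X)+\tfrac{\varepsilon}{5}s^2.
\]
Therefore
\begin{equation}\label{bochner}
\dv_u\bigl(Z+\tfrac14s^2X\bigr)=|T|^2+\tfrac14s^4-\tfrac{\varepsilon}{4}s^2
+\tfrac{\varepsilon^2}{5}+\Ric(X,X).
\end{equation}
Since $\Phi$ is divergence-free and trace-free, \eqref{defT} also gives
\begin{equation}\label{codazzi}
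\dv_u(\Phi X)=\langle\Phi,\nabla X\rangle+\Phi(X,X)
=\langle\Phi,T\rangle+\tfrac54\Phi(X,X).
\end{equation}
By \eqref{gauss}, $\Ric(X,X)=4s^2+3\Phi(X,X)-|\Phi X|^2$. Subtracting
$\frac{12}{5}$ times \eqref{codazzi} from \eqref{bochner} cancels the term
$3\Phi(X,X)$ and proves the lemma.
\end{proof}

\begin{proposition}\label{estimate}
There is an absolute constant $C_0$ with the following property. Let $U^5\to\R^6$
be stable with $H=5$, and let $u>0$ solve $\Delta u=\varepsilon u$ with
$0\leq\varepsilon\leq1$. Then
\begin{equation}\label{key}
\int_U\eta^4\bigl(1+|\nabla\log u|^4\bigr)u\leq C_0\int_U|\nabla\eta|^4u
\end{equation}
for every Lipschitz function $\eta\geq0$ with compact support in $U$.
\end{proposition}

\begin{proof}
Let $w=\sqrt{s^2+20}$, a smooth function with $w\nabla w=Z$. By \eqref{Z},
\eqref{tracefree} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gradw}
|\nabla w|^2\leq\bigl(\tfrac{2}{\sqrt5}|T|+\tfrac{\varepsilon}{5}\bigr)^2
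\leq|T|^2+\tfrac{\varepsilon^2}{5}.
\end{equation}
Define
\[
Q=\bigl(|A|^2-\tfrac14s^2\bigr)w^2-|\nabla w|^2,\qquad P=1+s^4+|T|^2+|\Phi|^2.
\]
By \eqref{gauss} and \eqref{gradw},
\[
Q\geq100+20|\Phi|^2+|\Phi|^2s^2-\tfrac14s^4-|T|^2-\tfrac{\varepsilon^2}{5}.
\]
Combining this with Lemma \ref{identity} and $|\Phi X|^2\leq\frac45|\Phi|^2s^2$,
we obtain the pointwise bound
\begin{equation}\label{pointwise}
\begin{aligned}
\dv_uY+\tfrac45Q
&\geq\tfrac15|T|^2-\tfrac{12}{5}\langle\Phi,T\rangle+16|\Phi|^2+\tfrac1{20}s^4+80\\
&=\tfrac1{10}|T-12\Phi|^2+\tfrac1{10}|T|^2+\tfrac85|\Phi|^2+\tfrac1{20}s^4+80\\
&\geq\tfrac1{20}P.
\end{aligned}
\end{equation}

We now use stability. For $\psi$ Lipschitz with compact support, take
$\varphi=\psi\sqrt u$ in \eqref{stability}. The cross term on the right is
$\frac12\int\langle\nabla\psi^2,\nabla u\rangle
=-\frac{\varepsilon}{2}\int\psi^2u\leq0$, so
\[
\int_U\bigl(|A|^2-\tfrac14s^2\bigr)\psi^2u\leq\int_U|\nabla\psi|^2u.
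\]
For $\psi=\eta^2w$ this reads
\[
\int_U\eta^4Qu\leq
4\int_U\bigl(\eta^3\langle\nabla\eta,Z\rangle+\eta^2w^2|\nabla\eta|^2\bigr)u.
\]
Integration by parts gives
$\int\eta^4(\dv_uY)u=-4\int\eta^3\langle\nabla\eta,Y\rangle u$. Moreover, since
$1,s\leq P^{1/4}$ and $|T|,|\Phi|\leq P^{1/2}$, we have $|Z|+|Y|\leq CP^{3/4}$ and
$w^2\leq CP^{1/2}$, where $C$ denotes an absolute constant. Multiplying
\eqref{pointwise} by $\eta^4u$ and integrating, we get
\[
\int_U\eta^4Pu\leq
C\int_U\bigl(\eta^3P^{3/4}|\nabla\eta|+\eta^2P^{1/2}|\nabla\eta|^2\bigr)u.
\]
By Young's inequality the right-hand side is at most
$\frac12\int\eta^4Pu+C\int|\nabla\eta|^4u$. Since $P\geq1+s^4$, this proves
\eqref{key}.
\end{proof}

\section{Proof of the main theorem}\label{section3}

We first recall the construction of the resolvent, which works on any noncompact
connected Riemannian manifold $M$. Fix $\rho\in C_0^\infty(M)$ with $\rho\geq0$
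and $\int_M\rho=1$, and set $m=\max\rho$. Fix also an exhaustion
$\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth connected precompact
domains containing the support of $\rho$.

\begin{lemma}\label{resolvent}
For each $\varepsilon>0$ there is a smooth function $u>0$ on $M$ such that
\[
\Delta u=\varepsilon(u-\rho),\qquad\int_Mu\leq1,\qquad
\int_M|\nabla u|^2\leq m\varepsilon.
\]
\end{lemma}

\begin{proof}
Solve $\Delta u_j=\varepsilon(u_j-\rho)$ in $\Omega_j$ with $u_j=0$ on
$\partial\Omega_j$. By the maximum principle, $0<u_j\leq u_{j+1}\leq m$ in
$\Omega_j$. The outward normal derivative of $u_j$ is nonpositive, so integrating
the equation gives $\int u_j\leq1$. Multiplying the equation by $u_j$ and
integrating gives $\int|\nabla u_j|^2\leq\varepsilon\int\rho u_j\leq m\varepsilon$.
By interior estimates $u_j$ converges locally smoothly, and by Fatou's lemma the
limit satisfies both bounds.
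\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H\neq0$, and normalize so that $H=5$. There is a compact set $K$
such that $M\setminus K$ is stable \cite{FC}: otherwise we could choose
infinitely many functions with disjoint supports violating \eqref{stability}, and
the index would be infinite. Enlarge $K$ so that it contains the support of
$\rho$. Let $r$ be the intrinsic distance from a fixed point and let
$B_R=\{r<R\}$. Choose $R_0$ with $K\subset B_{R_0}$, and set $B=B_{R_0+1}$. By
completeness, the functions
\[
\zeta_R=\min\{1,(2-r/R)_+\},\qquad \eta_R=\min\{(r-R_0)_+,\zeta_R\},
\qquad R>R_0+1,
\]
have compact support in $M$ and in $M\setminus K$, respectively.

Let $0<\varepsilon\leq1$ and let $u$ be given by Lemma \ref{resolvent}. Then
$\Delta u=\varepsilon u$ on $M\setminus K$, so \eqref{key} applies with
$\eta=\eta_R$. We have $|\nabla\eta_R|\leq1$ on $B$ and $|\nabla\eta_R|\leq1/R$
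outside $B$. Since $\int_Mu\leq1$, letting $R\to\infty$ gives
\begin{equation}\label{exterior}
\int_{M\setminus B}\bigl(1+|\nabla\log u|^4\bigr)u\leq C_0\int_Bu.
\end{equation}
In particular $|\nabla u|\leq(1+|\nabla\log u|^4)u$ is integrable on $M$. Hence
\[
\varepsilon\int_M\zeta_R(u-\rho)=-\int_M\langle\nabla\zeta_R,\nabla u\rangle
\longrightarrow0\qquad\text{as }R\to\infty,
\]
that is, $\int_Mu=1$. Together with \eqref{exterior}, this shows that $B$ carries
a fixed share of the mass of $u$:
\begin{equation}\label{mass}
1\leq(1+C_0)\int_Bu.
\end{equation}

On the other hand, $u$ is almost constant on compact sets when $\varepsilon$ is
small. Fix $j$ with $B\subset\Omega_j$. The mean value $\bar u$ of $u$ on
$\Omega_j$ is at most $1/|\Omega_j|$. The Poincar\'e inequality on $\Omega_j$ and
Lemma \ref{resolvent} give
\[
\int_Bu\leq|B|\,\bar u+\int_{\Omega_j}|u-\bar u|
\leq\frac{|B|}{|\Omega_j|}+C_j\sqrt{m\varepsilon},
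\]
with $C_j$ independent of $\varepsilon$. Inserting this in \eqref{mass} and
letting $\varepsilon\to0$, we obtain
\[
|\Omega_j|\leq(1+C_0)|B|
\]
for all large $j$. Thus $M$ has finite volume. But a complete noncompact CMC
hypersurface of Euclidean space has infinite volume (Proposition \ref{volume}).
This contradiction proves the theorem.
\end{proof}

We end this section with two extensions.

\begin{remark}
The theorem follows in the same way for $2\leq n\leq4$. If $U^n\to\R^{n+1}$ is
stable with $H=5$, then so is $U\times\R^{5-n}\to\R^6$, by Fubini's theorem. Apply
\eqref{key} on the product to $u(x)$ and $\eta(x)\chi(y/L)$, where $\chi$ is a
fixed bump function on $\R^{5-n}$. Dividing by $L^{5-n}$ and letting $L\to\infty$
gives \eqref{key} on $U$. The argument of this section does not depend on the
dimension.
\end{remark}

\begin{remark}
Let $\frac45<\delta\leq1$. Theorem \ref{main} remains true if $|A|^2$ is replaced
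by $\delta|A|^2$ in the definition of the index; compare the range
$\delta\geq0.84$ stated for $\delta$-stable hypersurfaces in \cite{CHL}. Indeed,
make the same replacement in $Q$ and put $\gamma=4/(5\delta)<1$. The first
inequality in \eqref{gradw} gives
$\gamma|\nabla w|^2\leq\frac45|T|^2+C_\delta\varepsilon^2$, so
\[
\dv_uY+\gamma Q\geq\tfrac15|T|^2-\tfrac{12}{5}\langle\Phi,T\rangle+16|\Phi|^2
+\tfrac{1-\gamma}{4}s^4+80-C_\delta\varepsilon^2.
\]
For small $\varepsilon$ this is at least $c_\delta P$ with $c_\delta>0$. The rest
of the proof is unchanged, since only small values of $\varepsilon$ are needed.
\end{remark}

\section{Appendix}

The following fact is well known; see K. Frensel \cite{Frensel}. We include the
usual monotonicity argument to keep the paper self-contained.

\begin{proposition}\label{volume}
A complete noncompact CMC hypersurface $F\colon M^n\to\R^{n+1}$ has infinite
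volume.
\end{proposition}

\begin{proof}
Fix $p\in M$, let $r$ be the intrinsic distance from $p$, and let
$f=\frac12|F-F(p)|^2$. Then $|\nabla f|\leq r$ and $\Delta f\geq n-|H|r$. Put
$W(t)=\int_M(t-r)_+=\int_0^t|B_\tau(p)|\,d\tau$. For almost every $t>0$,
\[
(n-|H|t)W(t)\leq\int_M(t-r)_+\Delta f\leq\int_{B_t(p)}r=tW'(t)-W(t).
\]
So $e^{|H|t}t^{-n-1}W(t)$ is nondecreasing, and its limit as $t\to0$ is a constant
$c_n>0$. Hence $|B_1(p)|\geq W(1)\geq c_ne^{-|H|}$ for every $p$. Being complete
and noncompact, $M$ contains infinitely many disjoint unit balls.
\end{proof}

\end{document}
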